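\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\title{Almost all $d$-regular graphs satisfy the\\ List Edge Colouring Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The List Edge Colouring Conjecture states that the list chromatic index of every graph equals its chromatic index. For a regular graph, a sufficient condition is that the numbers of even and odd 1-factorisations differ. For each fixed $d\ge3$, we find the limiting distribution of the size of this difference in a random $d$-regular graph of even order, and show that the difference is asymptotically almost surely non-zero. We deduce the conjecture for almost all $d$-regular graphs. In particular, almost all cubic graphs are 3-edge-choosable.
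\end{abstract}

\section{Introduction}

A graph $G$ is \emph{$k$-edge-choosable} if, whenever each edge is given a list of $k$ colours, there is a proper edge colouring in which each edge receives a colour from its list. The least such $k$ is the \emph{list chromatic index} $\chi'_\ell(G)$. It is at least the chromatic index $\chi'(G)$, which is at least the maximum degree $\Delta$. The following conjecture goes back to the 1970s and is due to Vizing and, independently, several others (see Jensen and Toft~\cite[Section 12.20]{JT}).

\begin{conjecture}[List Edge Colouring Conjecture]\label{conj}
Every graph $G$ satisfies $\chi'_\ell(G)=\chi'(G)$.
\end{conjecture}

Galvin~\cite{Ga} proved this for bipartite graphs, and Ellingham and Goddyn~\cite{EG} for planar graphs that have a 1-factorisation. H\"aggkvist and Janssen~\cite{HJ} proved it for complete graphs of odd order. For odd primes $p$, Schauz~\cite{Sc1} added $K_{p+1}$, and Jafari~\cite{Jaf} recently added $K_{p-1}$ and $K_{2p}$. For general graphs, Kahn~\cite{Ka} showed that $\chi'_\ell\le(1+o(1))\Delta$, and Molloy and Reed~\cite{MR} sharpened the error term. Kostochka~\cite{Ko} obtained $\chi'_\ell\le\Delta+1$ for graphs of girth at least $8\Delta(\log\Delta+1.1)$.

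The results in~\cite{EG,Jaf,Sc1} use the polynomial method of Alon and Tarsi~\cite{AT}, in the following form. Let $G$ be $d$-regular, and order the edges at each vertex. A proper edge colouring $c$ with colours $1,\ldots,d$ then induces a permutation $c_v$ at each vertex $v$. Put
$$
S(G)=\sum_c\prod_{v}\sgn(c_v).
$$
Up to sign, this is independent of the orders, and is $d!$ times the difference between the numbers of even and odd 1-factorisations. If $S(G)\neq0$, then $G$ is $d$-edge-choosable (see Alon~\cite[Corollary 3.9]{Al} or Schauz~\cite[Corollary 3]{Sc2}). The sum can cancel completely, as it does for $K_{3,3}$.

Here we prove Conjecture~\ref{conj} for almost all regular graphs of any given degree $d\ge3$. Let $G_n$ be chosen uniformly from the $d$-regular graphs on $n$ labelled vertices, where $dn$ is even. An event occurs \emph{a.a.s.}\ (asymptotically almost surely) if its probability is $1-o(1)$ as $n\to\infty$ with $d$ fixed.

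\begin{theorem}\label{thm:main}
For every fixed $d\ge3$, a.a.s.\ $\chi'_\ell(G_n)=\chi'(G_n)$. The common value is a.a.s.\ $d$ for even $n$, and $d+1$ for odd $n$.
\end{theorem}

That $\chi'(G_n)=d$ a.a.s.\ for even $n$ is a theorem of Robinson and Wormald~\cite{RW1,RW2}. We extend it to lists by finding the distribution of $S(G_n)^2$. Define
\begin{equation}\label{constants}
\alpha=\frac{d!}{d^{d/2}},\qquad \lambda_j=\frac{(d-1)^j}{2j},\qquad
\delta_j=\begin{cases}-(d-1)^{1-j}&\text{for odd }j,\\ (d^2-1)(d-1)^{-j}&\text{for even }j.\end{cases}
\end{equation}
Let $N$ be standard normal and let $\Pi_j$ be Poisson with mean $\lambda_j$, all independent. Since $\sum\lambda_j\delta_j^2<\infty$ and $\delta_j>-1$ for $j\ge 2$, the product
$$
W=\prod_{j\ge3}(1+\delta_j)^{\Pi_j}e^{-\lambda_j\delta_j}
$$
converges almost surely to a positive limit.

\begin{theorem}\label{thm:law}
For every fixed $d\ge3$ there is a constant $c_d>0$ such that, as $n\to\infty$ through even values,
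$$
\frac{S(G_n)^2}{c_d\,n^{d(d-1)/4}\,\alpha^n}\longrightarrow WN^2
$$
in distribution. In particular, $S(G_n)\ne0$ a.a.s.
\end{theorem}

The expected number of proper $d$-edge-colourings is $\alpha^{n+o(n)}$, so the signs typically cancel down to about the square root of this number, and no further. By~\cite[Corollary 3]{Sc2}, it also follows that for even $n$ the graph $G_n$ is a.a.s.\ $d$-edge-paintable, that is, $d$-edge-choosable in the stronger on-line sense.

The factor $W$ is of the kind produced by the small subgraph conditioning method of Robinson and Wormald~\cite{RW1,RW2}, in the form given by Janson~\cite{Jan}. That method uses two moments, which cannot exclude an atom at $0$ for a signed sum, so we apply it to all even moments. This requires us to maximise Cayley's first hyperdeterminant on a sphere. The maximum value was recently found by Guo, Yao and Zhou~\cite{GYZ}, who answered a question of Zhu, Chen and Hayashi~\cite{ZCH} by proving a general multiplicativity theorem for tensor norms. (They report an independent proof of that theorem by Nilsson.) We need all the maximum points as well, and so we give a different proof, based on the Schwarz--Pick lemma, which identifies them.

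\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:law}}

We work in the pairing model of Bollob\'as~\cite{Bo}. Each vertex $v\in[n]$ consists of $d$ points $(v,1),\ldots,(v,d)$, and one of the $(dn-1)!!$ partitions of the points into pairs is chosen uniformly. The pairs are the edges of a multigraph. Let $C_j$ be its number of cycles of length $j$. For fixed $L$, the variables $C_1,\ldots,C_L$ are asymptotically independent and Poisson, with means $\lambda_1,\ldots,\lambda_L$. Conditional on $C_1=C_2=0$, the multigraph is distributed as $G_n$. These facts can be found in~\cite{Wo}. We write $m=d-1$ throughout, and $n$ is even until the last two paragraphs.

Let $\sgn(i_1,\ldots,i_d)$ be the sign of $(i_1,\ldots,i_d)$ if this is a permutation of $[d]$, and $0$ otherwise. For a pairing $P$, define
$$
Z=Z(P)=\sum_c\prod_{v\in[n]}\sgn\big(c(v,1),\ldots,c(v,d)\big),
$$
where $c$ runs over the maps from the points to $[d]$ that are constant on each pair. If $P$ gives a simple graph $G$, then $Z=\pm S(G)$.

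We begin by writing the even moments of $Z$ as Gaussian integrals, a standard device in graphical enumeration (see~\cite{BIZ}). Let $H_k=(\C^d)^{\otimes2k}$, with its usual Euclidean norm, and put $D=d^{2k}$. Regard the determinant as a $d$-linear form on $\C^d$, and let $E_k$ be its $2k$-th tensor power. This is a $d$-linear form on $H_k$, and it is symmetric because $2k$ is even. Put $p_k(X)=E_k(X,\ldots,X)$, which is $d!$ times Cayley's first hyperdeterminant of $X$. Then $Z^{2k}$ is obtained by placing $E_k$ at each vertex and contracting along the pairs.

Let $g$ be a standard Gaussian vector in $\R^D\subset H_k$. By Wick's formula, the expectation of a product of coordinates of $g$ is the number of ways to split the factors into pairs with equal indices. Expanding $p_k(g)^n$ therefore gives
\begin{equation}\label{wick}
\E Z^{2k}=\frac{\E\,p_k(g)^n}{(dn-1)!!}.
\end{equation}

To estimate this, we must find where $|p_k|$ is largest on the unit sphere. This takes three lemmas, in the first two of which $d$ is allowed to vary. Let $H$ be a finite-dimensional complex Hilbert space, with inner product linear in the first argument. Call a symmetric $d$-linear form $Q$ on $H$ \emph{normalised} if $q(v)=Q(v,\ldots,v)$ satisfies $|q(v)|\le|v|^d$ for all $v\in H$. For $a,b\ge0$ put
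$$
\Psi(a,b)=\Big(a+\frac bm\Big)\Big(a+\frac{db}m\Big)^{m-1}.
$$
The first lemma is an inequality of Bernstein type. Its case $a=0$ is the usual Cauchy estimate.

\begin{lemma}\label{lem:bern}
Let $d\ge3$, let $Q$ be normalised, and let $x\in H$ be a unit vector. For $v\in H$ put $a=|\langle v,x\rangle|^2$ and $b=|v|^2-a$. Then
$$
|Q(x,v,\ldots,v)|^2\le\Psi(a,b),
$$
and the inequality is strict if $a$ and $b$ are both positive.
\end{lemma}

\begin{proof}
The case $b=0$ is immediate, so assume $b>0$. After multiplying $v$ by a scalar, we have $a+b=1$ and $x=\sqrt a\,v+\sqrt b\,y$, where $y$ is a unit vector orthogonal to $v$. Set
$$
K=\sqrt{1+\frac bm},\qquad \kappa=\frac{m-1}{2m},\qquad t=\frac{\kappa\sqrt{ab}}K,\qquad R=\sqrt{d^2a+4mb},\qquad \gamma=\frac{R\sqrt b}{2m}.
$$
Since $R^2=(m-1)^2a+4m$, we have $\gamma^2=K^2t^2+b/m$. Hence
\begin{equation}\label{gamma}
1+\gamma^2=K^2(1+t^2),\qquad \gamma^2-t^2=\frac{b(1+t^2)}m>0.
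\end{equation}
The vectors $f_1=(v-ty)/\sqrt{1+t^2}$ and $f_2=(tv+y)/\sqrt{1+t^2}$ are orthonormal. By~\eqref{gamma}, the polynomial
$$
F(z)=K^{-d}(1+t^2)^{-d/2}\,q(f_1+zf_2)
$$
has modulus at most $1$ on the disc $|z|\le\gamma$. The Schwarz--Pick lemma now gives
$$
|F'(t)|\le\frac{\gamma\,(1-|F(t)|^2)}{\gamma^2-t^2}=\frac{R\,(1-|F(t)|^2)}{2\sqrt b\,(1+t^2)}.
$$
We have $f_1+tf_2=\sqrt{1+t^2}\,v$ and $x=(\sqrt a-t\sqrt b)v+\sqrt{b(1+t^2)}\,f_2$, so
$$
Q(x,v,\ldots,v)=K^d\bigg(\frac{\sqrt a\,(K-\kappa b)}K\,F(t)+\frac{\sqrt b\,(1+t^2)}d\,F'(t)\bigg).
$$
For $\beta_2>0$ and real $z$ we have $\beta_1z+\beta_2(1-z^2)\le\beta_2+\beta_1^2/(4\beta_2)$. Taking $z=|F(t)|$ and $\beta_2=R/(2d)$, we obtain
$$
|Q(x,v,\ldots,v)|\le\frac{K^{m-1}\Lambda}{2dR},\qquad\text{where }\ \Lambda=K^2R^2+d^2a(K-\kappa b)^2.
$$
As $\Psi(a,b)=(a+b/m)K^{2(m-1)}$, it is enough to show that
\begin{equation}\label{goal}
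\Lambda\le2dR\sqrt{a+b/m},
\end{equation}
with strict inequality when $0<b<1$. From $1\le K\le1+b/(2m)$ we get
\begin{equation}\label{Kbound}
0<K-\kappa b\le1-\frac{(m-2)b}{2m}.
\end{equation}

\medskip\noindent
\emph{Case 1. $d=3$.}
\smallskip

Here $R^2=9-b$ and $a+b/m=1-b/2$. By~\eqref{Kbound},
$$
\Lambda\le(1+b/2)(9-b)+9(1-b)=18-11b/2-b^2/2.
$$
Both~\eqref{goal} and its strictness follow from the identity
$$
36(9-b)(1-b/2)-(18-11b/2-b^2/2)^2=\tfrac14\,b^2(1-b)(23+b).
$$

\medskip\noindent
\emph{Case 2. $d\ge4$.}
\smallskip

By~\eqref{Kbound} and $b^2\le b$,
$$
K^2+(K-\kappa b)^2\le2+b\bigg(\frac{3-m}m+\frac{(m-2)^2}{4m^2}\bigg)<2+\frac{4b}{d^2},
$$
because the bracket is $1/36$ for $m=3$ and is negative for $m\ge4$. Since $mK^2=d-a$, it follows that
$$
\Lambda=d^2a\big(K^2+(K-\kappa b)^2\big)+4b(d-a)\le2d(da+2b),
$$
strictly if $a>0$. The Cauchy--Schwarz inequality gives $da+2b\le R\sqrt{a+b/m}$, which proves~\eqref{goal}.
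\end{proof}

For a $d\times d$ matrix $M$ with entries in $H$, put $|M|^2=\sum_{i,j}|M_{ij}|^2$ and
$$
Q[M]=\sum_{\pi\in S_d}\sgn(\pi)\,Q(M_{1\pi(1)},\ldots,M_{d\pi(d)}).
$$
This is the result of computing $\det M$ in the symmetric algebra of $H$ and then applying the linear functional induced by $Q$. So $Q[M]$ can be expanded along any row or column, and $Q[UMV]=\det U\det V\,Q[M]$ for scalar matrices $U$ and $V$.

\begin{lemma}\label{lem:had}
If $d\ge2$ and $Q$ is normalised, then $|Q[M]|\le(|M|^2/d)^{d/2}$. If $d\ge3$ and equality holds, then either
\begin{itemize}
\item[(i)] the entries of $M$ are all multiples of one vector, or
\item[(ii)] the entries of $M$ are pairwise orthogonal and have equal lengths.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=2$,
$$
4Q[M]=q(M_{11}+M_{22})-q(M_{11}-M_{22})-q(M_{12}+M_{21})+q(M_{12}-M_{21}),
$$
and the parallelogram law gives the bound.

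Let $d\ge3$, and let $\rho$ be the maximum of $|Q[M]|$ subject to $|M|^2=d$. We may assume $\rho>0$. Take any maximum point $M$, and multiply it by a scalar of modulus $1$ so that $Q[M]=\rho$. Let $\cof_{ij}$ be the $(i,j)$ cofactor of $M$ in the symmetric algebra. The Lagrange condition for $\operatorname{Re}Q[M]$ says that, for some real $\rho'$,
$$
Q(y,\cof_{ij})=\rho'\langle y,M_{ij}\rangle\qquad\text{for all $y\in H$ and all $i,j$.}
$$
Putting $y=M_{ij}$ and summing over all $i,j$ shows that $\rho'=\rho$. Summing over a single row or column, and also taking the single term $i=j=1$, we find that every maximum point satisfies
\begin{equation}\label{stationary}
\sum_j|M_{ij}|^2=1,\qquad\sum_i|M_{ij}|^2=1,\qquad|Q(M_{11},\cof_{11})|=\rho\,|M_{11}|^2.
\end{equation}

Replacing $M$ by $UMV$, with $U$ and $V$ unitary, preserves maximality and does not affect whether (i) or (ii) holds. Choose $U$ and $V$ so that $s=|M_{11}|$ is as large as possible. Then
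\begin{equation}\label{smax}
\Big|\sum_{i,j}\xi_i\eta_jM_{ij}\Big|\le s\qquad\text{for all unit vectors }\xi,\eta\in\C^d,
\end{equation}
and $1/d\le s^2\le1$. Put $x=M_{11}/s$, and let $M'$ be $M$ without its first row and column. By~\eqref{stationary}, $|M'|^2=d-2+s^2$. Using the singular value decomposition, we may also assume that the matrix $(\langle M_{ij},x\rangle)_{i,j\ge2}$ is diagonal, with entries $t_2,\ldots,t_d\in[0,s]$.

Let $e_1,\ldots,e_d$ be the standard basis, and fix $j\ge2$. In~\eqref{smax} take $\xi=e_1\cos\theta+\zeta e_j\sin\theta$ and $\eta=e_1\cos\theta+\bar\zeta e_j\sin\theta$. Squaring and averaging over $|\zeta|=1$ gives
$$
|M_{11}\cos^2\theta+M_{jj}\sin^2\theta|^2+\big(|M_{1j}|^2+|M_{j1}|^2\big)\cos^2\theta\sin^2\theta\le s^2.
$$
The terms of order $\theta^2$ show that $2st_j+|M_{1j}|^2+|M_{j1}|^2\le2s^2$. Summing over $j\ge2$ and using~\eqref{stationary}, we obtain
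\begin{equation}\label{tau}
\tau:=\sum_{j\ge2}t_j^2\le s\sum_{j\ge2}t_j\le ds^2-1.
\end{equation}

We now choose a new norm on $H$ in which to apply the inductive hypothesis. Put
$$
A=\frac\tau m,\qquad B=\frac{|M'|^2-\tau}m,\qquad u=A+\frac Bm,\qquad w=A+\frac{dB}m.
$$
Then $A,B\ge0$ and $u,w>0$. With $a=a(v)$ and $b=b(v)$ as in Lemma~\ref{lem:bern}, define
$$
h(v)=\frac1m\cdot\frac{a+b/m}u+\frac{m-1}m\cdot\frac{a+db/m}w.
$$
This is a positive definite Hermitian form. The sums of $a$ and $b$ over the entries of $M'$ are $mA$ and $mB$, so the sum of $h$ over these entries is $m$. By Lemma~\ref{lem:bern} and the inequality of arithmetic and geometric means,
\begin{equation}\label{newnorm}
|Q(x,v,\ldots,v)|^2\le\Psi(a,b)\le\Psi(A,B)\,h(v)^m.
\end{equation}
Thus the $m$-linear form $\Psi(A,B)^{-1/2}Q(x,\cdot,\ldots,\cdot)$ is normalised for the norm $\sqrt h$. The inductive hypothesis, applied to $M'$, together with~\eqref{stationary}, gives
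\begin{equation}\label{step}
\rho^2s^2=|Q(x,\cof_{11})|^2\le\Psi(A,B).
\end{equation}

If $A$ and $B$ are both positive, then~\eqref{step} is strict. Indeed, let $v\ne0$. If $ab>0$, the first inequality in~\eqref{newnorm} is strict. If $ab=0$, then $(a+b/m)/(a+db/m)$ is $1$ or $1/d$, whereas $1/d<u/w<1$, so the second is strict. By compactness, the constant $\Psi(A,B)$ in the resulting bound on $|Q(x,v,\ldots,v)|^2$ can then be decreased.

Along a line on which $A+B$ is constant, the derivative of $\log\Psi$ with respect to $B$ is $\frac{m-1}m(1/w-1/u)$, which is negative for $B>0$. Put $A_0=(ds^2-1)/m$ and $B_0=1-s^2$. Then $A+B=A_0+B_0$, and $B\ge B_0$ by~\eqref{tau}. Since $A_0+B_0/m=s^2$ and $A_0+dB_0/m=1$, we conclude that
$$
\rho^2s^2\le\Psi(A,B)\le\Psi(A_0,B_0)=s^2.
$$
Hence $\rho\le1$, as required.

Suppose that $\rho=1$. Then $(A,B)=(A_0,B_0)$, and one of these two numbers is $0$. If $B=B_0=0$, then the entries of $M'$ are multiples of $x$. Also $s=1$, so $M_{11}$ is the only non-zero entry in the first row or column. This gives (i). If $A_0=0$, then $s^2=1/d$. For any unitary $U$ and $V$, the $d^2$ entries of $UMV$ have squared lengths at most $1/d$ and summing to $d$, so all of these equal $1/d$. Hence $|\sum\xi_i\eta_jM_{ij}|^2=|\xi|^2|\eta|^2/d$ for all $\xi,\eta\in\C^d$. Comparing the coefficients of $\xi_i\bar\xi_{i'}\eta_j\bar\eta_{j'}$ gives (ii).
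\end{proof}

From now on $d\ge3$ is fixed again. We identify $H_1$ with the space of $d\times d$ matrices. Call $X\in H_k$ \emph{paired} if, after some permutation of the $2k$ tensor factors, it has the form $d^{-k/2}\,U_1\otimes\cdots\otimes U_k$ with each $U_i$ unitary. The inequality in the next lemma is that of Guo, Yao and Zhou~\cite{GYZ}.

\begin{lemma}\label{lem:max}
Every unit vector $X\in H_k$ satisfies $|p_k(X)|\le\alpha^k$, with equality if and only if $X$ is paired.
\end{lemma}

\begin{proof}
We have $p_1(X)=d!\det X$, so the case $k=1$ is the inequality of arithmetic and geometric means for the squared singular values. Let $k\ge2$ and use induction. Taking the first two indices of $X$ as row and column indices, we regard $X$ as a matrix $M$ with entries in $H_{k-1}$. The form $Q=\alpha^{1-k}E_{k-1}$ is normalised, and
$$
p_k(X)=\sum_{\pi,\pi'\in S_d}\sgn(\pi)\sgn(\pi')\,E_{k-1}(M_{\pi(1)\pi'(1)},\ldots,M_{\pi(d)\pi'(d)})=d!\,\alpha^{k-1}Q[M].
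$$
The inequality now follows from Lemma~\ref{lem:had}.

Say that $X$ \emph{splits} if, after a permutation of the factors, $X=X'\otimes X''$ with $X'\in H_i$ and $X''\in H_{k-i}$ for some $0<i<k$. In that case $p_k(X)=p_i(X')p_{k-i}(X'')$. So paired tensors give equality, and for the converse it suffices, by induction, to show that every $X$ giving equality splits. This is clear in case (i) of Lemma~\ref{lem:had}.

In case (ii), rescale so that $|M|^2=d$, and put $\varphi(Y)=\sum_{i,j}Y_{ij}M_{ij}$ for $Y\in H_1$. The linear map $\varphi$ is injective, and $|\varphi(U)|=1$ for unitary $U$. The $SU(d)$-invariant vectors in $(\C^d)^{\otimes d}$ are the alternating ones, so for the Haar probability measure
$$
\int_{SU(d)}U_{i_1j_1}\cdots U_{i_dj_d}\,dU=\frac{\sgn(i_1,\ldots,i_d)\sgn(j_1,\ldots,j_d)}{d!}.
$$
It follows that $\int q(\varphi(U))\,dU=Q[M]$. The integrand has modulus at most $1$, and $|Q[M]|=1$. Therefore
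\begin{equation}\label{constant}
q(\varphi(U))=Q[M]\qquad\text{for all }U\in SU(d).
\end{equation}
We shall use the fact that the scalar multiples of elements of $SU(d)$ are Zariski dense in $H_1$.

If $k=2$, then~\eqref{constant} shows that $\varphi$ is a linear bijection of $H_1$ that multiplies the determinant by a non-zero constant. By a theorem of Frobenius~\cite{Fr}, every such map has the form $Y\mapsto V_1YV_2$ or $Y\mapsto V_1Y^TV_2$ for fixed matrices $V_1$ and $V_2$. In both cases $X$ is, up to a scalar and the order of the factors, $V_1\otimes V_2$.

If $k\ge3$, then~\eqref{constant} and induction show that $\varphi(U)$ is paired for every $U\in SU(d)$. For a set $J$ of two of the $2k-2$ factors of $H_{k-1}$, regard $\varphi(Y)$ as a matrix whose rows are indexed by the factors in $J$ and whose columns are indexed by the others. The $Y$ for which this matrix has rank at most $1$ form an algebraic cone. These finitely many cones cover $SU(d)$, and hence cover $H_1$. As $H_1$ is irreducible, one of them is all of $H_1$. For this $J$, the image of $\varphi$ is a linear space of matrices of rank at most $1$. The non-zero members of such a space have a common column space or a common row space. A vector spanning that space is a tensor factor of $X$, so $X$ splits.
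\end{proof}

We return to~\eqref{wick}. Let $\cM$ be the set of maximum points of $|p_k|$ on the unit sphere of $\R^D$. If a paired tensor is real, then each $U_i$ is proportional to a slice of it, and so the $U_i$ can be taken real. Thus $\cM$ is a union of $(2k-1)!!$ sets, one for each perfect matching of the $2k$ factors. These sets are disjoint, since a paired tensor factorises across two of its factors and the rest only if those two are matched. Let $\nu=d(d-1)/2$, and let $\omega$ be the $\nu$-dimensional volume of $d^{-1/2}O(d)$. Each of the sets is the image of $(d^{-1/2}O(d))^k$ under the tensor product map, which is a local isometry and identifies precisely the $k$-tuples that differ by an even number of sign changes. So $\cM$ is a compact manifold of dimension $k\nu$, and
\begin{equation}\label{volume}
\operatorname{vol}(\cM)=2\,(2k-1)!!\,(\omega/2)^k.
\end{equation}

We next expand $p_k$ about $\cM$. For $X\in\R^D$, let $\mathcal A(X)$ be the symmetric operator on $\R^D$ with $\langle y,\mathcal A(X)y'\rangle=E_k(X,\ldots,X,y,y')$. For $X\in\cM$ put $T_X=\mathcal A(X)/p_k(X)$. When $k=1$ and $X=d^{-1/2}I$, the coefficient of $z^2$ in $\det(I+zY)$ shows that $T_X$ is the operator
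$$
T:\ Y\mapsto\frac{(\tr Y)I-Y^T}m.
$$
It has eigenvalue $1$ on $I$, eigenvalue $1/m$ on the skew-symmetric matrices (dimension $\nu$), and eigenvalue $-1/m$ on the symmetric matrices of trace $0$ (dimension $d^2-1-\nu$). Comparing with~\eqref{constants}, we have
\begin{equation}\label{trace}
\tr T^j=1+\delta_j.
\end{equation}

Permutations of the factors, together with orthogonal transformations of the individual factors, act transitively on $\cM$ and preserve $E_k$ up to sign. Hence $T_X$ is orthogonally similar to $T^{\otimes k}$ for every $X\in\cM$, and $T_XX=X$. For small $y\perp X$, uniformly in $X\in\cM$,
\begin{equation}\label{taylor}
p_k\big(\sqrt{1-|y|^2}\,X+y\big)=p_k(X)\Big(1-\frac d2\,\langle y,(I-mT_X)y\rangle+O(|y|^3)\Big).
\end{equation}
The eigenvalue $1$ of $T^{\otimes k}$ is simple, the eigenvalue $1/m$ has multiplicity $k\nu$, and every other eigenvalue is $-1/m$ or has modulus at most $1/m^2$. So the quadratic form in~\eqref{taylor} is positive semidefinite on $X^\perp$, with a kernel of dimension $k\nu$. This kernel contains the tangent space of $\cM$, and therefore equals it. The form is thus positive definite in the directions normal to $\cM$. Put
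$$
\Delta_k=\prod_\mu(1-m\mu)^{-1/2},
$$
where $\mu$ runs, with multiplicity, over the eigenvalues of $T^{\otimes k}$ other than $1$ and $1/m$.

We claim that if $r,l\ge0$ are fixed integers and $\Phi$ is a fixed homogeneous polynomial of degree $dr-2l$ on $\R^D$, then
\begin{equation}\label{laplace}
\frac{\E\big(\Phi(g)\,p_k(g)^{n-r}\big)}{(dn-1)!!}
=\frac{\Delta_k\,\alpha^{kn}}{2\,(dn)^{l}}\Big(\frac{dn}{2\pi}\Big)^{k\nu/2}\bigg(\int_{\cM}\frac{\Phi}{p_k^r}+o(1)\bigg).
\end{equation}
To see this, use polar coordinates and $(dn-1)!!=2^{dn/2}\pi^{-1/2}\Gamma((dn+1)/2)$. The left side is the integral of $\Phi p_k^{n-r}$ over the unit sphere, with respect to surface measure, multiplied by
$$
\frac{\Gamma\big((dn+D)/2-l\big)}{2^{l+1}\pi^{(D-1)/2}\,\Gamma\big((dn+1)/2\big)}\sim\frac1{2\,(dn)^l}\Big(\frac{dn}{2\pi}\Big)^{(D-1)/2}.
$$
By Lemma~\ref{lem:max}, the part of the sphere outside any fixed neighbourhood of $\cM$ contributes an exponentially small multiple of $\alpha^{kn}$. On a small tubular neighbourhood use the coordinates $(X,y)$ of~\eqref{taylor}, with $y$ normal to $\cM$. The Jacobian is $1+O(|y|)$, and the integrand is $O(\alpha^{kn}e^{-\beta n|y|^2})$ for some $\beta>0$. Rescale $y$ by $\sqrt n$ and apply dominated convergence. As $n$ is even, the integral over the sphere is
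$$
\alpha^{kn}\Big(\frac{2\pi}{dn}\Big)^{(D-1-k\nu)/2}\Delta_k\bigg(\int_{\cM}\frac{\Phi}{p_k^r}+o(1)\bigg),
$$
which proves~\eqref{laplace}.

Taking $\Phi=1$ and $r=l=0$, and using~\eqref{wick} and~\eqref{volume}, we find
\begin{equation}\label{moments}
\E Z^{2k}\sim(2k-1)!!\,\Delta_k\bigg(\frac\omega2\Big(\frac{dn}{2\pi}\Big)^{\nu/2}\alpha^n\bigg)^k.
\end{equation}
An eigenvalue of $T^{\otimes k}$ is a product of $k$ eigenvalues of $T$. The ratio $\Delta_k/\Delta_1^k$ is the product of $(1-m\mu)^{-1/2}$ over those $\mu$ in which at least two of the $k$ factors differ from $1$. These satisfy $|m\mu|\le1/m<1$, and by~\eqref{trace} their $j$-th powers sum to $(1+\delta_j)^k-1-k\delta_j$. Expanding the logarithms, we obtain
\begin{equation}\label{ratio}
\frac{\E Z^{2k}}{(\E Z^2)^k}\longrightarrow(2k-1)!!\,\exp\bigg(\sum_{j\ge1}\lambda_j\big((1+\delta_j)^k-1-k\delta_j\big)\bigg),
\end{equation}
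where the series converges absolutely.

The first factor in~\eqref{ratio} is $\E N^{2k}$. We now show that short cycles account for the second. Let $\Prob_k$ be the probability measure on pairings with weights proportional to $Z^{2k}$. Fix a set $F$ of $l$ disjoint pairs of points that together meet $r$ vertices. Place $E_k$ at each of these vertices, contract along the pairs of $F$, and insert $X$ at their other $dr-2l$ points. This defines a homogeneous polynomial $\Phi_F(X)$, which depends only on the isomorphism type of the multigraph formed by $F$. Wick's formula, applied to the points not covered by $F$, gives
$$
\sum_{P\supseteq F}Z(P)^{2k}=\E\big(\Phi_F(g)\,p_k(g)^{n-r}\big).
$$
Hence, by~\eqref{laplace},
\begin{equation}\label{subgraph}
\Prob_k(F\subseteq P)=\frac1{(dn)^l}\bigg(\frac1{\operatorname{vol}(\cM)}\int_{\cM}\frac{\Phi_F}{p_k^r}+o(1)\bigg).
\end{equation}

Write $[x]_i$ for the falling factorial. The product $[C_1]_{i_1}\cdots[C_L]_{i_L}$ counts sequences of distinct cycles, consisting of $i_j$ cycles of length $j$ for each $j$. Let $F$ be the set of pairs in such a sequence. If two of the cycles share a vertex, then $l>r$. There are boundedly many isomorphism types, each arising from $O(n^r)$ possible sequences, so by~\eqref{subgraph} these contribute $O(1/n)$ to the expectation. The number of possible sequences of vertex-disjoint cycles is asymptotic to $\prod_j\big((ndm)^j/(2j)\big)^{i_j}$. For these, $l=r=\sum_jj\,i_j$ and $\Phi_F(X)=\prod_j(\tr\mathcal A(X)^j)^{i_j}$. By~\eqref{trace}, $\Phi_F/p_k^r$ has the constant value $\prod_j(1+\delta_j)^{ki_j}$ on $\cM$. Therefore
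$$
\frac{\E\big(Z^{2k}[C_1]_{i_1}\cdots[C_L]_{i_L}\big)}{\E Z^{2k}}\longrightarrow\prod_{j=1}^L\big(\lambda_j(1+\delta_j)^k\big)^{i_j}.
$$
So under $\Prob_k$ the variables $C_1,\ldots,C_L$ are asymptotically independent and Poisson, with means $\lambda_j(1+\delta_j)^k$. Here and below $0^0=1$. Note that $\delta_1=-1$, in agreement with the fact that a loop forces $Z=0$.

Fix $L\ge3$ and a vector $\mathbf i=(i_1,\ldots,i_L)$ of non-negative integers with $i_1=i_2=0$. Let $\cE_{\mathbf i}$ be the event that $C_j=i_j$ for all $j\le L$, and put
$$
w_{\mathbf i}=\prod_{j=1}^L(1+\delta_j)^{i_j}e^{-\lambda_j\delta_j}>0.
$$
The Poisson limits under $\Prob_k$ and $\Prob$ give
$$
\frac{\E(Z^{2k}\mid\cE_{\mathbf i})}{\E Z^{2k}}=\frac{\Prob_k(\cE_{\mathbf i})}{\Prob(\cE_{\mathbf i})}\longrightarrow
w_{\mathbf i}^k\exp\bigg(-\sum_{j=1}^L\lambda_j\big((1+\delta_j)^k-1-k\delta_j\big)\bigg).
$$
Combining this with~\eqref{ratio}, we have, for every $k\ge1$,
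\begin{equation}\label{conditional}
\E\bigg(\Big(\frac{Z^2}{w_{\mathbf i}\,\E Z^2}\Big)^k\ \bigg|\ \cE_{\mathbf i}\bigg)\longrightarrow
\E N^{2k}\cdot\exp\bigg(\sum_{j>L}\lambda_j\big((1+\delta_j)^k-1-k\delta_j\big)\bigg).
\end{equation}
The right side does not depend on $\mathbf i$, and tends to $\E N^{2k}$ as $L\to\infty$.

Let $\varepsilon>0$. The law of $N^2$ is determined by its moments and has no atoms. By the method of moments, there are $k_0$ and $\eta>0$ with the following property: any distribution whose first $k_0$ moments are within $\eta$ of those of $N^2$ has distribution function uniformly within $\varepsilon$ of that of $N^2$. So~\eqref{conditional} shows that for all sufficiently large $L$, every fixed $\mathbf i$ as above, and every $z\ge0$,
$$
\limsup_{n\to\infty}\big|\Prob(Z^2\le z\,\E Z^2\mid\cE_{\mathbf i})-\Prob(w_{\mathbf i}N^2\le z)\big|\le\varepsilon.
$$
Conditional on $C_1=C_2=0$, the vector $(C_3,\ldots,C_L)$ converges in distribution to $(\Pi_3,\ldots,\Pi_L)$. Let $W_L$ be the product defining $W$, truncated at $j=L$, and put $\vartheta=e^{-\lambda_1\delta_1-\lambda_2\delta_2}$. Averaging over $\mathbf i$ gives
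$$
\limsup_{n\to\infty}\big|\Prob\big(S(G_n)^2\le z\,\E Z^2\big)-\Prob(\vartheta W_LN^2\le z)\big|\le\varepsilon.
$$
Since $W>0$ almost surely, $WN^2$ has no atoms. Letting $L\to\infty$ and then $\varepsilon\to0$, we see that $S(G_n)^2/\E Z^2$ converges in distribution to $\vartheta WN^2$. The case $z=0$ says that $S(G_n)\ne0$ a.a.s. In view of~\eqref{moments} with $k=1$, this proves Theorem~\ref{thm:law}, with $c_d=\frac12\vartheta\omega\Delta_1(d/2\pi)^{\nu/2}$. By the criterion quoted in the introduction, it also proves Theorem~\ref{thm:main} for even $n$.

It remains to treat odd $n$, for which $d$ is even. We add a vertex, much as Kemkes, P\'erez-Gim\'enez and Wormald~\cite{KPW} do to remove a divisibility condition. Take a random pairing $P$ on $n$ vertices, and a uniformly random sequence $F$ of $d/2$ distinct pairs of $P$, each with a random orientation. Delete these pairs, and join their $d$ points, in order, to the points of a new vertex. This operation is reversible. So the resulting pairing $P'$ is uniform among the pairings on $n+1$ vertices with no loop at the last vertex, and these form a proportion $1-o(1)$ of all pairings. By the even case, the probability that $P'$ is simple but not $d$-edge-choosable is $o(1)$. This remains true conditional on $P$ being simple, an event whose probability is bounded away from $0$. Under this conditioning, $F$ is a.a.s.\ an induced matching, in which case $P'$ is simple. Thus $G_n$ a.a.s.\ has an induced matching $F$ such that $G_n-F$ is $d$-edge-choosable.

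Given lists of size $d+1$, colour the edges of $F$ arbitrarily from their lists. Every other edge is adjacent to at most one edge of $F$, and so keeps at least $d$ available colours. The colouring therefore extends to $G_n$, and $\chi'_\ell(G_n)\le d+1$. On the other hand, a regular graph of odd order has no 1-factorisation, so $\chi'(G_n)\ge d+1$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
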